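# A short proof of the cone theorem and the minimal model program for potentially klt triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Jang and Lee proved the cone, contraction and flip theorems for potentially klt triples, and used them to construct an anticanonical minimal model program. Their proof depends on Xu's theorem on quasi-monomial valuations, and hence on boundedness of complements. We reduce these theorems to the classical klt case using only subadditivity of multiplier ideals and openness of the ample cone. The argument also works under a weaker hypothesis.

## 1. Introduction

Varieties are normal and projective over an algebraically closed field of characteristic zero. Divisors have real coefficients unless stated otherwise.

A *triple* $(X,\Delta,D)$ consists of a pair $(X,\Delta)$ and a pseudoeffective $\mathbb R$-Cartier divisor $D$. For a prime divisor $E$ over $X$, put
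$$a(E;X,\Delta,D)=a(E;X,\Delta)-\sigma_E(D),$$
where $a(E;X,\Delta)$ is the log discrepancy and $\sigma_E$ is Nakayama's asymptotic order of vanishing. The triple is *pklt* if $\inf_E a(E;X,\Delta,D)>0$, and *plc* if this infimum is $\ge0$. If a triple is pklt, then it is plc and $(X,\Delta)$ is klt.

**Theorem A.** *Let $(X,\Delta,D)$ be a plc triple with $(X,\Delta)$ klt. Put $N=K_X+\Delta+D$.*

1. *There are at most countably many $N$-negative extremal rays $R_i$, and*
$$\overline{NE}(X)=\overline{NE}(X)_{N\ge0}+\sum_i R_i.$$
*For every ample $A$, the set $I_A=\{i:(N+A)\cdot R_i<0\}$ is finite, and*
$$\overline{NE}(X)=\overline{NE}(X)_{N+A\ge0}+\sum_{i\in I_A}R_i.$$
2. *Each $N$-negative extremal ray $R$ is spanned by a rational curve $C$ with $0<-N\cdot C\le2\dim X$.*
3. *For each such $R$ there is a morphism $\varphi\colon X\to Z$, with $\varphi_*\mathcal O_X=\mathcal O_Z$ and $\rho(X/Z)=1$, that contracts exactly the curves with class in $R$.*

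*Assume further that $X$ is $\mathbb Q$-factorial.*

4. *If $\varphi$ is small, its $N$-flip exists.*
5. *Suppose $\varphi$ is birational. Let $X\dashrightarrow X'$ be the divisorial contraction or flip, and denote push-forwards by primes. Then $(X',\Delta')$ is $\mathbb Q$-factorial and klt, $D'$ is pseudoeffective, and*
$$a(E;X',\Delta',D')\ge a(E;X,\Delta,D)$$
*for all $E$. The inequality is strict if $E\subset X$ is contracted. Thus the MMP for the triple can be run, and it preserves both the plc and the pklt conditions.*
6. *Suppose $-(K_X+\Delta)$ is pseudoeffective and $(K_X+\Delta)\cdot R>0$. Then $\varphi$ is birational, $(X',\Delta')$ is klt, and $-(K_{X'}+\Delta')$ is pseudoeffective.*

### Previous work

For pklt triples, Theorem A comprises the main theorems of Choi, Jang and Lee [CJL26, Theorems 1.1–1.5]. They reduce to klt pairs using a theorem of Choi, Jang and Kim [CJK, Theorem 1.1]: if $(X,\Delta,D)$ is pklt and $D$ is a big $\mathbb Q$-divisor, then $(X,\Delta+B)$ is klt for some $0\le B\sim_{\mathbb R}D$.

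The hard point there is to turn an additive gap $a(E;X,\Delta)-\sigma_E(D)\ge\delta$ into a multiplicative gap $\sigma_E(D)\le(1-\varepsilon)\,a(E;X,\Delta)$. This uses Xu's solution of the weak Jonsson–Mustață conjecture [Xu20], which uses Birkar's boundedness of complements. The constructions of the MMP with scaling in [CJK] and [CJKL] also rest on [Xu20].

A different route, through generalized pairs, treats $\mathbb Q$-factorial plc triples [CJL25, Theorem 1.1]. It requires $D$ to have a birational Zariski decomposition, which need not exist.

### What is new

The hard point can be skipped. To study an extremal ray, one may add a small ample divisor $H$ to $D$. Now write
$$D+H=(1-\varepsilon)D+(H+\varepsilon D).$$
The second summand is ample for small $\varepsilon>0$. Therefore
$$\sigma_E(D+H)\le(1-\varepsilon)\,\sigma_E(D)\le(1-\varepsilon)\,a(E;X,\Delta)$$
for all $E$ at once. This is the multiplicative gap, and it needs no additive gap.

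That a multiplicative gap yields a klt boundary is known. It follows from the valuative formula for the log canonical threshold of a graded sequence of ideals [JM], and it is used in this way in [KL, §2.2]. Lemma 1 proves what we need in full, by the multiplier ideal argument of [ELMNP, §2] and [JM, §2].

The resulting proof of Theorem A uses no non-divisorial valuations, no complements, no generalized pairs and no earlier result on triples. Parts (1)–(3) do not use [BCHM] either.

The hypothesis is strictly weaker than pklt. For example, if $D$ is a $(-1)$-curve on a smooth surface $X$, then $(X,0,D)$ is plc but not pklt.

Section 5 is a supplement on the further applications in [CJL26]. It does use a deep theorem of Birkar, and it plays no part in the proof of Theorem A.

## 2. Standard facts

**Asymptotic orders** ([Nak, Chapter III], [ELMNP, §3]). For $D$ big,
$$\sigma_E(D)=\inf\{\operatorname{ord}_EG:0\le G\sim_{\mathbb R}D\}.$$
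If $D$ is a big $\mathbb Q$-divisor, one may restrict to $\mathbb Q$-divisors $G\sim_{\mathbb Q}D$. For $D$ pseudoeffective, $\sigma_E(D)=\lim_{t\to0^+}\sigma_E(D+tH)$ for any ample $H$.

The function $\sigma_E$ is numerical, homogeneous, subadditive and invariant under birational pull-back. It vanishes on nef divisors, and $\sigma_E(G)\le\operatorname{ord}_EG$ for $G\ge0$.

**Multiplier ideals.** Let $G\ge0$ be a $\mathbb Q$-divisor on a smooth variety $Y$. Its multiplier ideal is $\mathcal J(G)=\mu_*\mathcal O_W(K_{W/Y}-\lfloor\mu^*G\rfloor)$, where $\mu\colon W\to Y$ is any log resolution. The subadditivity theorem ([DEL], [Laz, Theorem 9.5.20]) states that
$$\mathcal J(G_1+G_2)\subseteq\mathcal J(G_1)\,\mathcal J(G_2).$$

**The klt case.** Let $(X,\Theta)$ be a klt pair. We use the following classical results, which are essentially the case $D=0$ of Theorem A.

* **(K1)** ([KM, Theorem 3.7], [Fuj, Theorem 1.1].) For $A$ ample, there are only finitely many $(K_X+\Theta+A)$-negative extremal rays. Each $(K_X+\Theta)$-negative extremal ray $R$ is spanned by a rational curve $C$ with $-(K_X+\Theta)\cdot C\le2\dim X$, and it has a contraction $\varphi\colon X\to Z$ as in (3). An $\mathbb R$-Cartier divisor that is trivial on $R$ is $\mathbb R$-linearly equivalent to a pull-back from $Z$.
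* **(K2)** ([BCHM, Corollary 1.4.1], [KM, §3.7].) Let $X$ be $\mathbb Q$-factorial. If $\varphi$ is small, its flip exists. If $\varphi$ is divisorial, it contracts exactly one prime divisor. In both cases the resulting pair is $\mathbb Q$-factorial and klt.

## 3. Constructing a klt boundary

In this section $(X,\Delta)$ is klt, and we write $a(E)=a(E;X,\Delta)$.

**Lemma 1.** *Let $M$ be a big $\mathbb Q$-Cartier $\mathbb Q$-divisor and let $\varepsilon>0$. There is a $\mathbb Q$-divisor $0\le B\sim_{\mathbb Q}M$ such that*
$$\operatorname{ord}_EB<\sigma_E(M)+\varepsilon\,a(E)\qquad\text{for all }E.$$

*Proof.* Take a log resolution $f\colon Y\to X$ and write $K_Y+\Delta_Y=f^*(K_X+\Delta)$. Put $a_Y(E)=a(E;Y,0)$ and $S=\operatorname{Supp}\Delta_Y$. Choose $c\in(0,1)$ with $\Delta_Y\le(1-c)S$. Since $(Y,S)$ is lc, we have $\operatorname{ord}_ES\le a_Y(E)$. Hence
$$a(E)=a_Y(E)-\operatorname{ord}_E\Delta_Y\ge c\,a_Y(E).\tag{3.1}$$

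Every effective $\mathbb Q$-divisor $\Gamma$ on $Y$ satisfies
$$\operatorname{ord}_E\Gamma-a_Y(E)<\operatorname{ord}_E\mathcal J(\Gamma)\le\operatorname{ord}_E\Gamma.\tag{3.2}$$
The first inequality follows from the definition of $\mathcal J(\Gamma)$ on a log resolution containing $E$. For the second, choose $p$ with $p\Gamma$ integral. Subadditivity then gives $\mathcal O_Y(-p\Gamma)=\mathcal J(p\Gamma)\subseteq\mathcal J(\Gamma)^p$.

Fix an integer $m\ge1/(c\varepsilon)$. For $0\le G\sim_{\mathbb Q}M$, put $J_G=\mathcal J(mf^*G)$. By Noetherianity, we may choose $B$ so that $J_B$ is maximal among these ideals.

Then $J_B$ contains every $J_G$. Indeed, choose $p>m$ such that $pB$ and $pG$ are linearly equivalent Cartier divisors, and let $pG_1$ be a general member of the linear system they span. On a log resolution of this system, the moving part of $pG_1$ enters $mG_1$ with coefficient $m/p<1$. By Bertini's theorem it does not affect the multiplier ideal [Laz, Proposition 9.2.26]. So $J_{G_1}\supseteq J_B+J_G$, and maximality gives $J_B=J_{G_1}\supseteq J_G$.

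By (3.2), for all $E$ and all $G$,
$$m\operatorname{ord}_EB-a_Y(E)<\operatorname{ord}_EJ_B\le\operatorname{ord}_EJ_G\le m\operatorname{ord}_EG.$$
Take the infimum over $G$ and divide by $m$. This proves the lemma, since $a_Y(E)/m\le\varepsilon\,a(E)$ by (3.1). ∎

**Proposition 2.** *Let $(X,\Delta,D)$ be plc with $(X,\Delta)$ klt, and let $H$ be ample. There is a divisor $0\le B\sim_{\mathbb R}D+H$ such that $(X,\Delta+B)$ is klt.*

*Proof.* Choose $0<\varepsilon\le\frac12$ such that $P=H+\varepsilon D$ is ample. Then $D+H=(1-\varepsilon)D+P$. Choose a $\mathbb Q$-Cartier $\mathbb Q$-divisor $M$ whose class is so close to that of $(1-\varepsilon)D+\frac12P$ that both
$$M-(1-\varepsilon)D\qquad\text{and}\qquad D+H-M$$
are ample. Then $M$ is big, and $\sigma_E(M)\le(1-\varepsilon)\sigma_E(D)$ for all $E$.

Lemma 1 gives $0\le B_0\sim_{\mathbb Q}M$ such that, for all $E$,
$$a(E;X,\Delta+B_0)>a(E)-(1-\varepsilon)\sigma_E(D)-\varepsilon\,a(E)=(1-\varepsilon)\,a(E;X,\Delta,D)\ge0.\tag{3.3}$$
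So $(X,\Delta+B_0)$ is klt.

The divisor $D+H-B_0$ is ample. It is therefore $\mathbb R$-linearly equivalent to a sum $\sum r_jH_j$, where $0<r_j<1$ and the $H_j$ are general very ample divisors. By Bertini's theorem, $B=B_0+\sum r_jH_j$ has the required properties. ∎

## 4. Proof of Theorem A

**(1)** Proposition 2 with $H=A/2$ gives a klt pair $(X,\Delta+B)$ with $N+A\equiv K_X+\Delta+B+A/2$. So $I_A$ is finite by (K1). Every $N$-negative ray is $(N+A/j)$-negative for some integer $j\ge1$, which gives countability.

The cone $\overline{NE}(X)$ is closed and contains no line. Hence each of its elements is a finite sum of elements of extremal rays [Roc, Theorem 18.5]. Sorting the summands by the sign of $N$, or of $N+A$, gives the two decompositions.

Now fix an $N$-negative extremal ray $R$ and an ample Cartier divisor $H$. For every sufficiently small $t>0$, Proposition 2 gives a klt pair $(X,\Delta+B_t)$ with
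$$K_X+\Delta+B_t\sim_{\mathbb R}N+tH,\qquad (N+tH)\cdot R<0.\tag{4.1}$$
From here, (2)–(4) follow as in [CJL26]. We give the arguments.

**(2)** By (K1) and (4.1), $R$ is spanned by a rational curve $C_t$ with $-(N+tH)\cdot C_t\le2\dim X$. Let $C$ be a rational curve of least $H$-degree spanning $R$. Then $C\equiv u_tC_t$ with $0<u_t\le1$, so $-(N+tH)\cdot C\le2\dim X$. Let $t\to0$.

**(3)** Fix one $t$ as in (4.1) and put $\Theta=\Delta+B_t$. Apply (K1) to $(X,\Theta)$.

**(4)** Let $\varphi'\colon X'\to Z$ be the $(K_X+\Theta)$-flip given by (K2). Let $G$ be any divisor with $G\cdot R<0$. By (K1),
$$G\sim_{\mathbb R}r(K_X+\Theta)+\varphi^*T$$
for some $r>0$ and some $\mathbb R$-Cartier divisor $T$ on $Z$. Hence $G'\sim_{\mathbb R}r(K_{X'}+\Theta')+\varphi'^*T$ is $\varphi'$-ample. Taking $G=N$ shows that $\varphi'$ is the $N$-flip.

For the last two parts we need the following comparison (cf. [CJL25, Lemma 2.5]).

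**Lemma 3.** *Let $(X,\Delta,D)$ be a triple, and let $X\dashrightarrow X'$ be a birational contraction between $\mathbb Q$-factorial varieties. Let $p\colon W\to X$ and $q\colon W\to X'$ be a common resolution containing $E$. For a divisor $G$ on $X$, put $F(G)=p^*G-q^*G'$. Then $D'$ is pseudoeffective and*
$$a(E;X',\Delta',D')\ge a(E;X,\Delta,D)+\operatorname{mult}_EF(K_X+\Delta+D).$$
*Equality holds if $F(D)\ge0$.*

*Proof.* The map $F$ is linear and vanishes on principal divisors. Choose $H$ ample on $X$, and $A$ ample on $X'$ with $A-H'$ ample.

Let $t>0$ and $0\le G\sim_{\mathbb R}D+tH$. Then $D'+tA\sim_{\mathbb R}G'+t(A-H')$ is big, so $D'$ is pseudoeffective. Moreover,
$$\sigma_E(D'+tA)\le\operatorname{ord}_EG'=\operatorname{ord}_EG-\operatorname{mult}_EF(D+tH).$$
Taking the infimum over $G$ and letting $t\to0$ gives
$$\sigma_E(D')\le\sigma_E(D)-\operatorname{mult}_EF(D).$$
If $F(D)\ge0$, subadditivity of $\sigma_E$ applied to $p^*D=q^*D'+F(D)$ gives the reverse inequality. The lemma follows, because
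$$a(E;X',\Delta')=a(E;X,\Delta)+\operatorname{mult}_EF(K_X+\Delta).\qquad∎$$

**(5)** The map $X\dashrightarrow X'$ is a step of the MMP for $(X,\Theta)$. By (K2), $(X',\Theta')$ is $\mathbb Q$-factorial and klt. Since $\Delta'\le\Theta'$, the pair $(X',\Delta')$ is klt.

If $G\cdot R<0$, then $F(G)$ is $q$-exceptional and $-F(G)$ is $q$-nef. So the negativity lemma [KM, Lemma 3.39] gives
$$F(G)\ge0\quad\text{whenever }G\cdot R<0.\tag{4.2}$$
In particular $F(N)\ge0$. If $\varphi$ contracts a divisor $E$, then $N-\varphi^*N'=bE$ with $b=\operatorname{mult}_EF(N)$. Here $b\ne0$ because $N\cdot R\ne0$. Lemma 3 now gives the pseudoeffectivity of $D'$ and the stated inequalities.

Thus $(X',\Delta',D')$ again satisfies the hypotheses of the theorem, and it is pklt if $(X,\Delta,D)$ is. By (1), (3) and (4), we can repeat the step unless the adjoint divisor is nef (a minimal model) or the chosen contraction is of fibre type (a Mori fibre space).

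**(6)** Suppose $\varphi$ is not birational. Then curves with class in $R$ cover $X$. So every effective divisor, and hence every pseudoeffective divisor, is nonnegative on $R$. This contradicts $-(K_X+\Delta)\cdot R<0$.

The pair $(X',\Delta')$ is klt by (5). Lemma 3, applied to the triple $(X,\Delta,-(K_X+\Delta))$, shows that $-(K_{X'}+\Delta')$ is pseudoeffective.

This completes the proof of Theorem A. ∎

## 5. Supplement: the applications to pklt pairs

Theorems 4.2, 4.3 and 5.5 of [CJL26] use a multiplicative gap for $D$ itself, which is proved for $\mathbb Q$-divisors in [CJKL]. We do not have an elementary proof of that statement. It does follow in a few lines, for real divisors as well, from (3.3) and the following case of a theorem of Birkar [Bir, Theorem 1.8].

> Fix a $\mathbb Q$-factorial variety $X$, a very ample divisor $A$ and $\eta>0$. There is $t>0$ with the following property. If $(X,\Theta)$ is an $\eta$-lc pair, $B\ge0$, and both $A-\Theta$ and $A-B$ are ample, then $(X,\Theta+tB)$ is lc.

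**Proposition 4.** *If $(X,\Delta,D)$ is a $\mathbb Q$-factorial pklt triple, then $(X,\Delta,(1+t)D)$ is plc for some $t>0$.*

*Proof.* Let $\delta=\inf_Ea(E;X,\Delta,D)>0$. Fix $H$ ample, and fix $A$ very ample with $A-D-H$ and $A-\Delta-D-H$ ample.

For $0<s\le1$, apply (3.3) with $sH$ in place of $H$. We obtain $B_s\ge0$ such that $D+sH-B_s$ is ample and $(X,\Delta+B_s)$ is $\frac\delta2$-lc. Both $A-B_s$ and $A-\Delta-B_s$ are ample. By Birkar's theorem, $(X,\Delta+(1+t)B_s)$ is lc for some $t>0$ independent of $s$. Hence
$$(1+t)\,\sigma_E(D+sH)\le(1+t)\operatorname{ord}_EB_s\le a(E;X,\Delta).$$
Let $s\to0$. ∎

Now let $(X,\Delta)$ be $\mathbb Q$-factorial and klt, with $L=-(K_X+\Delta)$ pseudoeffective. The pair is called *pklt* if $(X,\Delta,L)$ is pklt. An extremal ray is *admissible* if it is $(K_X+\Delta+B)$-negative for some pklt triple $(X,\Delta,B)$ with $B$ big.

**The positive part of the cone.** Suppose $(X,\Delta)$ is pklt. By Proposition 4, Theorem A applies to $D=(1+t)L$, for which $N=tL$. So (1) holds with $L$ in place of $N$, and every $(K_X+\Delta)$-positive extremal ray is spanned by a rational curve.

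Each such ray is also admissible. Indeed, the divisor $B$ given by (4.1) is big, and $(X,\Delta,B)$ is pklt because $(X,\Delta+B)$ is klt. This gives [CJL26, Theorems 4.2 and 4.3], with real $\Delta$ allowed.

**The dichotomy.** Consider a birational contraction to a $\mathbb Q$-factorial klt pair $(X',\Delta')$ with $F(L)\ge0$. It is an *anticanonical minimal model* if $L'$ is nef. It is a *non-admissible model* if $L'$ is not nef and no $L'$-negative extremal ray is admissible.

By the equality case of Lemma 3, $(X,\Delta)$ is pklt if and only if $(X',\Delta')$ is. A model of the first kind is pklt, since $\sigma_E(L')=0$ for all $E$. A model of the second kind is not pklt, by the admissibility just proved.

By Theorem A(6) and (4.2), a terminating MMP along admissible $L$-negative rays ends in a model of one of these two kinds. So, assuming termination, $(X,\Delta)$ has an anticanonical minimal model exactly when it is pklt, and a non-admissible model exactly when it is not. This is [CJL26, Theorem 5.5], again with real $\Delta$ allowed.
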